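\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof:\ \ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Improved Lower and Upper Bounds on the Discrepancy of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_\ell(n)$ be the largest discrepancy of the set system formed by the
prefixes of $\ell$ permutations of $n$ elements. Newman and Nikolov disproved
Beck's conjecture by showing that $D_3(n)\ge\frac13\log_3 n$, and Spencer,
Srinivasan and Tetali proved that $D_\ell(n)=O(\sqrt\ell\log n)$. We improve
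both bounds. First, the three depth-first traversals of a binary tree give
$D_3(n)\ge\frac14\lfloor\log_2 n\rfloor$. Second,
$D_\ell(n)=O(\sqrt\ell\,(\log n\log\log n)^{3/4})$ for every
$\ell\ge\lceil\log_2n\rceil^3$. So the factor $\log n$, which is necessary for
three permutations, is too large by a power of $\log n$ for many permutations.
The upper bound comes from coloring the coarse scales before the fine ones,
which we make possible by lattice rounding and a shattering argument.
\end{abstract}

\section{Introduction}

Take $\ell$ permutations of $n$ elements. We wish to color the elements with
$-1$ and $+1$ so that every prefix of every permutation has a small sum. Let
$D_\ell(n)$ be the best bound on the absolute values of these sums that can
always be achieved. Beck conjectured that $D_3(n)$ is bounded. Newman and
Nikolov~\cite{NN} refuted this by proving that
$D_3(n)\ge\lceil\frac13\log_3n+1\rceil$ when $n$ is a power of three.

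We raise the leading term of this lower bound from
$\frac13\log_3n\approx0.21\log_2n$ to $\frac14\log_2n$, with a proof of a few
lines. Most of the paper concerns the extension that one would hope for next,
a lower bound of order $\sqrt\ell\log n$ for $\ell$ permutations. We show that
it is false for all $\ell\ge\lceil\log_2n\rceil^3$: in this range the exponent
of $\log n$ is at most $3/4+o(1)$.

\subsection{Background}

Two permutations have bounded discrepancy~\cite{Spe}. Bohus~\cite{Boh} proved
$D_\ell(n)=O(\ell\log n)$, and Spencer, Srinivasan and Tetali~\cite{SST}
improved this to $O(\sqrt\ell\log n)$. The counterexample of~\cite{NN},
published with further consequences in~\cite{NNN}, shows that the dependence on
$n$ is right for fixed $\ell\ge3$. Franks~\cite{Fra} analyzed the same example
more simply, with a smaller constant, and noted that the tightness of the upper
bound was open for $3<\ell=o(n)$. The recent account of Bansal and
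Nikolov~\cite{BN} also lists tightness in both parameters as open. We know of
no earlier improvement of the constant in~\cite{NN}, and none of the order
in~\cite{SST} for $\ell\le n^{0.99}$.

Our lower bound uses the familiar argument of following the colors down a
binary tree, as in Kunisky's work~\cite{Kun}. What we add is that three
permutations suffice to express the resulting sums.

Our upper bound uses two outside results, which we state where they are needed.
One is the balancing theorem with which Guo, Fang and Lu~\cite{GFL} proved the
Koml\'os conjecture. The other is an inequality for Gaussians on lattices due
to Regev and Stephens-Davidowitz~\cite{RS}. Several ideas also have earlier
sources. Letwin, Reis and Rothvoss~\cite{LRR} obtained strongly log-concave
measures that are uniform modulo a lattice, and derived subgaussian rounding
from them; we prove the variant that we need. Protecting the dangerous sets,
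when each element lies in few of them, is an idea of Bansal and
Jiang~\cite{BJ}. Our shattering argument borrows from the entropy
method~\cite{SST}, the fragment method~\cite{ALWZ,PP} and the container
method~\cite{KW}.

\subsection{Basic Definitions and Notation}

Fix $\ell$ permutations of $[n]=\{1,\dots,n\}$. For $v\in\R^n$ and
$A\subseteq[n]$, write $v(A)=\sum_{i\in A}v_i$, and put
\[
\|v\|=\max\{|v(A)|:\ A\text{ is a prefix of one of the permutations}\}.
\]
The discrepancy of the permutations is the minimum of $\|\chi\|$ over
$\chi\in\{-1,+1\}^n$, and $D_\ell(n)$ is its maximum over all choices of the
permutations. Using intervals in place of prefixes changes it by a factor of at
most two.

We write $|v|$ for the Euclidean norm, $e_i$ for the unit vectors and $\one_A$
for the indicator of $A$. The vector $v_A$ agrees with $v$ on $A$ and is zero
elsewhere, and $\Z^A$ is the set of integer vectors supported on $A$.
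Logarithms without a base are natural. The letters $C$ and $c$ denote positive
absolute constants whose values may change; $C_1,C_2,\dots$ are fixed.

We identify a positive definite matrix $Q$ with the form $Q(v)=v^TQv$. A random
vector $X$ is \emph{$\tau$-subgaussian for $Q$} if
\[
\E\,e^{a\cdot X}\le\exp(\tau^2a^TQ^{-1}a/2)\qquad\text{for all }a.
\]
When $Q$ is not mentioned, it is the identity. If each of several vectors is
subgaussian conditionally on the preceding ones, then these bounds on their
moment generating functions multiply.

\section{Recursive Construction}\label{sec:construction}

We define three permutations $\pi_1^k,\pi_2^k,\pi_3^k$ of $[2^k-1]$, which are
empty for $k=0$. Let $x=2^{k-1}$, and let $A$ and $B$ be the sets of elements
smaller and larger than $x$. The three permutations are
\begin{center}
\begin{tabular}{ccc}
$x$ & $A$ & $B$\\
$A$ & $x$ & $B$\\
$A$ & $B$ & $x$,
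\end{tabular}
\end{center}
where in row $i$ each of $A$ and $B$ is ordered as a copy of $\pi_i^{k-1}$. For
$k=3$ we obtain
\begin{center}
\begin{tabular}{ccccccc}
4&2&1&3&6&5&7\\
1&2&3&4&5&6&7\\
1&3&2&5&7&6&4.
\end{tabular}
\end{center}
These are the preorder, inorder and postorder traversals of a complete binary
tree.

\section{Main Theorems}

\begin{theorem}\label{thm:lower}
The permutations $\pi_1^k,\pi_2^k,\pi_3^k$ have discrepancy at least
$\lceil k/4\rceil$. Hence $D_3(n)\ge\frac14\lfloor\log_2(n+1)\rfloor$ for every
$n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all $n\ge16$ and $\ell\ge\lceil\log_2n\rceil^3$,
\[
D_\ell(n)\le C\sqrt\ell\,(\log n\,\log\log n)^{3/4}.
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:lower}}

Newman and Nikolov add one prefix sum from each permutation. We combine the
three sums with weights $-1,2,-1$. A block that lies in all three prefixes then
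contributes nothing, so the induction need not keep track of its sum.

\begin{lemma}\label{lem:tree}
For every coloring $\chi$ of $[2^k-1]$ there are prefixes $\alpha_i$ of
$\pi_i^k$, possibly empty, such that
$2\chi(\alpha_2)-\chi(\alpha_1)-\chi(\alpha_3)=k$.
\end{lemma}

The lemma gives $4\|\chi\|\ge k$. For general $n$, take
$k=\lfloor\log_2(n+1)\rfloor$ and append the remaining elements to each
permutation. This proves Theorem~\ref{thm:lower}.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:tree}:\ \ }
The case $k=0$ is trivial. If $\chi(x)=-1$, let $\beta_1,\beta_2,\beta_3$ be
the prefixes given by induction in $A$, and use
$\{x\}\cup\beta_1$, $\beta_2$ and $\beta_3$. The weighted sum is
$(k-1)-\chi(x)=k$. If $\chi(x)=+1$, take the $\beta_i$ in $B$, and use
$\{x\}\cup A\cup\beta_1$, $A\cup\{x\}\cup\beta_2$ and $A\cup\beta_3$. The
weighted sum is $(k-1)+\chi(x)=k$.\qed

\section{Proof of Theorem \ref{thm:upper}}

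If $\ell>n$, a random coloring has discrepancy
$O(\sqrt{n\log\ell})=O(\sqrt{\ell\log n})$. We may therefore assume that $n$ is
large and that
\[
h^3\le\ell\le n,\qquad\text{where}\quad h=\lceil\log_2n\rceil.
\]
Put $L=\lceil\sqrt{h\log h}\,\rceil$. Our goal is a coloring with
$\|\chi\|\le C\sqrt\ell\,L^{3/2}$.

The usual partial coloring argument works from fine scales to coarse ones. In
its late stages few variables are left, and they cannot protect the many
prefixes whose sums have become large. We work in the opposite order. For this,
the coloring of a fine scale must leave the coarse scales nearly undisturbed.
We first achieve this by allowing a sparse random set of elements to take
integer values other than $\pm1$.

\begin{lemma}\label{lem:integer}
Let $p=2^{-K'L}$, where $K'\ge1$ is a constant, and let $S$ contain each
element independently with probability $p$. With probability at least $0.9$,
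for every $X\subseteq[n]$ there is $\xi\in\Z^n$ such that
$\xi\equiv\one_X\pmod 2$,
\[
|\xi_i|\le1\ \ (i\notin S),\qquad |\xi_i|\le L\ \ (i\in S),\qquad
\|\xi\|\le C\sqrt\ell\,L^{3/2}.
\]
Here, and in the proof, constants may depend on $K'$.
\end{lemma}

We then imitate the illegal values by legal changes of color in a denser random
set.

\begin{lemma}\label{lem:flip}
There is a constant $K\ge1$ with the following property. Let $0<q\le1/4$ and
$p\le2^{-KL}q$. Independently put each element in $S$ with probability $p$, in
$R$ with probability $q$, and otherwise in neither. Let $\eps\in\{-1,+1\}^n$ be
uniform and independent of these sets. With probability at least $0.9$, for
every $g\in\Z^S$ with $\max_i|g_i|\le L$ there is $F\subseteq R$ such that
\[
\|g+\eps_F\|\le Ch\sqrt{\ell/L}.
\]
\end{lemma}

Let us first deduce the theorem. Label the elements independently to obtain
disjoint sets $S,R,R'$ of densities $2^{-3KL}$, $2^{-KL}/4$ and $1/4$, and
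choose $\eps$ at random. With positive probability, Lemma~\ref{lem:integer}
holds for $S$, and Lemma~\ref{lem:flip} holds for both $(S,R)$ and $(R,R')$.
Note that $h/\sqrt L\le L^{3/2}$.

Lemma~\ref{lem:flip} for $(R,R')$, applied to the vector $\eps_R$, gives
$F'\subseteq R'$ with $\|\eps_{R\cup F'}\|\le C\sqrt\ell L^{3/2}$. Take $\xi$
from Lemma~\ref{lem:integer} with $X=[n]\setminus(R\cup F')$. Since
$S\subseteq X$, we can write $\xi=\chi_0+2g$, where $\chi_0$ is a coloring of
$X$ and $g\in\Z^S$ has $\max_i|g_i|\le L$. Take $F\subseteq R$ for this $g$.
Then
\[
\chi=\chi_0+\eps_{R\cup F'}-2\eps_F=\xi+\eps_{R\cup F'}-2(g+\eps_F)
\]
is a coloring of $[n]$, and $\|\chi\|\le C\sqrt\ell L^{3/2}$.

\subsection{Two Tools}

The first tool is a random form of the Koml\'os bound. It is not new in
substance; see Ercan~\cite{Erc} for stronger statements. We derive it
from~\cite{GFL} by the minimax argument of~\cite{DGLN}.

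\begin{lemma}\label{lem:komlos}
Given finitely many $v_i\in\R^d$ with $|v_i|\le1$, there are random signs $x_i$
such that $\sum_ix_iv_i$ is $C$-subgaussian and always lies in $[-C,C]^d$.
\end{lemma}

\Proof
We use Corollary~2.3 of~\cite{GFL}. If a bounded open symmetric convex set
$\mathcal K$ supports a probability density $\varrho$ with
$\int|\partial_u\varrho|\le\kappa|u|$ for all $u$, then some signed sum of the
$v_i$ lies in $3\kappa\mathcal K$.

Let $f(y)=\prod_a\cos(\pi y_a/2)$ on $(-1,1)^d$, and let $f=0$ elsewhere. Then
$f^2$ is a $1$-subgaussian probability density, and
$\int(\partial_uf)^2=\pi^2|u|^2/4$. Let $g$ be a finite convex combination of
the functions $y\mapsto e^{-|\theta|^2/2}\cosh(\theta\cdot y)$. The symmetric
convex set $\mathcal K_0=\{g\le2\}$ has mass at least $1/2$ under $f^2$. Put
$\tilde f=f\cdot(1-\mathrm{dist}(\cdot,\mathcal K_0))_+$. Then
$\int\tilde f^2\ge1/2$ and $\int(\partial_u\tilde f)^2\le9|u|^2$. By
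Cauchy--Schwarz, the density proportional to $\tilde f^2$ satisfies the
hypothesis with $\kappa=9$.

So for some signs, $y=\frac1{27}\sum_ix_iv_i$ lies in $(-1,1)^d$ and within
distance $1$ of $\mathcal K_0$. As $e^{|\theta|}\le e^{(1+|\theta|^2)/2}$, the
same convex combination of the numbers $e^{-|\theta|^2}\cosh(\theta\cdot y)$ is
at most $4$. By the minimax theorem and compactness, there is a distribution on
the signings with $y\in(-1,1)^d$ for which
$\E\cosh(\theta\cdot y)\le4e^{|\theta|^2}$ for all $\theta$. After
multiplication by an independent uniform sign, $y$ is $C$-subgaussian.\qed

The second tool concerns lattices. Fix a form $Q\succeq I$ on $\R^n$. A lattice
$\Lambda\subseteq\Z^n$, of any rank, is \emph{$\tau$-smooth} if some random
vector in $\spn\Lambda$ is $\tau$-subgaussian for $Q$ and uniformly distributed
modulo $\Lambda$. This notion has two useful properties.
\begin{itemize}
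\item[(S1)] \emph{A sum of $\tau$-smooth lattices is $\tau$-smooth, with the
same $\tau$.} Take independent vectors $X_1,X_2$ for $\Lambda_1,\Lambda_2$, and
let $\Pi$ be the $Q$-orthogonal projection with kernel $\spn\Lambda_1$. By
Pythagoras, $X_1+\Pi X_2$ is $\tau$-subgaussian. Consider a nontrivial
character of the torus $\spn(\Lambda_1+\Lambda_2)/(\Lambda_1+\Lambda_2)$. If it
is nontrivial on $\spn\Lambda_1$, it has mean zero at $X_1$. Otherwise it takes
the same value at $\Pi X_2$ as at $X_2$, and has mean zero there. So
$X_1+\Pi X_2$ is uniform on the torus.
\item[(S2)] \emph{If $\Lambda$ is $\tau$-smooth and $u\in\spn\Lambda$, there is
a random $\lambda\in\Lambda$ such that $\lambda-u$ is $2\tau$-subgaussian for
$Q$.} Couple two copies $X,X'$ of the vector so that
$\lambda=u+X+X'\in\Lambda$, and apply Cauchy--Schwarz (compare~\cite{LRR}).
\end{itemize}
A set $T$ \emph{$\tau$-absorbs} the element $i$ if there are a $\tau$-smooth
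lattice $\Lambda\subseteq\Z^T$, a vector $w\in\Z^T$ and a vector
$u\in\spn\Lambda$ with $Q(e_i+w+u)\le\tau^2$. This property is preserved when
$T$ or $\tau$ grows. Let $Q_T$ be the principal submatrix of $Q$ on $T$.

\begin{lemma}\label{lem:absorb}
There is a constant $\tau_0$ with the following property. If $Q\succeq I$,
$|T|\le m$ and $\log\det Q_T\le m$, then all but at most $m/100$ elements
$i\in T$ are $\tau_0$-absorbed by $T\setminus\{i\}$.
\end{lemma}

\Proof
We work in $\R^T$ and write $Q$ for $Q_T$ and $s$ for $|T|$. Let $N$ be a large
constant, and let $\tau\ge N$ be a constant that is large in terms of $N$. For
positive semidefinite $\Sigma$, with pseudoinverse $\Sigma^+$, define
\[
\Psi(\Sigma)=\log\sum_{v\in\Z^T\cap\,\mathrm{range}\,\Sigma}e^{-v^T\Sigma^+v/2}
\ -\ \frac{\tr(Q\Sigma)}{2\tau^2}.
\]
The expression $\sup_y(2y\cdot v-y^T\Sigma y)$ equals $v^T\Sigma^+v$ on the
range of $\Sigma$ and $+\infty$ off it. Hence $\Psi$ is upper semicontinuous.
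It tends to $-\infty$ as $\tr\Sigma\to\infty$, so it has a maximizer $\Sigma$.
Put $\Lambda=\Z^T\cap\mathrm{range}\,\Sigma$ and $U=\spn\Lambda$. We may assume
that $\mathrm{range}\,\Sigma=U$, because intersecting the ellipsoid of $\Sigma$
with $U$ decreases $\Sigma$ and keeps the sum. Let $v$ be the random vector in
$\Lambda$ with probabilities proportional to the terms of the sum.

\medskip
\noindent\emph{A log-concave density.}
Use $Q$-orthonormal coordinates on $U$, and let $B=\Sigma^{-1}$ there.
Stationarity in $B$ gives $B\,\E[vv^T]\,B=\tau^{-2}I$. Define
\[
f(x)=\sum_{\lambda\in\Lambda}e^{-(x-\lambda)^TB(x-\lambda)/2},\qquad
\phi(x)=e^{-x^TBx/2}/f(x).
\]
Then $\phi$ is even and $\sum_{\lambda\in\Lambda}\phi(x+\lambda)=1$. The
inequality of~\cite{RS} states that
\[
f(x)^2f(y)^2\le f(0)^2f(x+y)f(x-y)
\]
for every lattice and all $x,y$. Letting $y\to0$ gives
$\nabla^2\log f(x)\succeq\nabla^2\log f(0)=B\,\E[vv^T]B-B$. Therefore
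\begin{equation}\label{eq:concave}
-\nabla^2\log\phi\succeq\tau^{-2}I.
\end{equation}
By the Brascamp--Lieb variance inequality, applied to its exponential tilts, an
even density satisfying~\eqref{eq:concave} is $\tau$-subgaussian. By Poisson
summation $f$ is maximal at $0$, so we also have $\E[vv^T]\preceq\Sigma$.

\medskip
\noindent\emph{Most coordinates are good.}
Return to the standard coordinates. Poisson summation gives
\[
\Psi(\Sigma)\ge\Psi(\tau^2Q^{-1})\ge s\log\tau-m/2.
\]
Let $t=s-\dim U$, and choose a set $I_0$ of $s-t$ coordinates that determine
the vectors of $U$. Let $d_i\Z$, with $d_i\ge0$, be the set of $i$th
coordinates of vectors in $\Lambda$. The most likely value of $v$ is $0$, so
the logarithm in $\Psi(\Sigma)$ is at most the entropy $\mathrm{Ent}(v)$. Also
$\E|v|^2\le\tr(Q\Sigma)$. By subadditivity and the Gibbs inequality,
\[
\Psi(\Sigma)\le\sum_{i\in I_0}\Big(\mathrm{Ent}(v_i)-\frac{\E v_i^2}{2\tau^2}\Big)
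\le\sum_{i\in I_0}\log\Big(1+\frac{\sqrt{2\pi}\,\tau}{d_i}\Big).
\]
Each term is at most $\log(4\tau)$, and at most $\log(4\tau/N)$ if $d_i\ge N$.
If $t'$ terms are of the latter kind, it follows that
$t\log\tau+t'\log N\le2m$. Since $\Lambda=\Z^T\cap U$, its image modulo any
prime has dimension $s-t$. So each prime divides at most $t$ of the $d_i$, and
$d_i=1$ for all but at most $t+t'+Nt$ indices.

At most $m/\log\tau$ eigenvalues of $Q$ exceed $\tau$. Intersect $U$ with the
span of the other eigenvectors, and let $\Pi$ be the Euclidean projection onto
the resulting subspace. Its codimension is at most $3m/\log\tau$, so
$\Pi_{ii}\ge1/2$ for all but at most $6m/\log\tau$ indices. Call $i$
\emph{good} if $d_i=1$ and $\Pi_{ii}\ge1/2$. By the choice of $N$ and $\tau$,
at most $m/100$ indices are not good.

\medskip
\noindent\emph{Good coordinates are absorbed.}
Let $i$ be good. Take $\lambda\in\Lambda$ with $\lambda_i=1$, and put
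$\Lambda'=\Lambda\cap e_i^\perp$, so that $\Lambda=\Lambda'\oplus\Z\lambda$.
The vector $y=\Pi e_i/\Pi_{ii}$ lies in $U$ and has $y_i=1$ and
$Q(y)\le2\tau$. We have
\[
y=e_i+(\lambda-e_i)+(y-\lambda),\qquad
\lambda-e_i\in\Z^{T\setminus\{i\}},\quad y-\lambda\in\spn\Lambda'.
\]
It remains to show that $\Lambda'$ is smooth.

Normalize Lebesgue measure on $\spn\Lambda'$ and on $U$ so that both lattices
have covolume one. Then $\phi$ is a probability density. Under it, the $i$th
coordinate is even and log-concave, with variance at most $\tau^2$. Its density
at zero, which equals $\int_{\spn\Lambda'}\phi$, is thus at least $1/(4\tau)$.
So the normalized restriction of $\phi$ to $\spn\Lambda'$ has density at most
$4\tau$ modulo $\Lambda'$, and it is $\tau$-subgaussian
by~\eqref{eq:concave}.

A density bounded by $4\tau$ on a torus has nontrivial Fourier coefficients of
modulus at most $1-c/\tau^2$, and their squared moduli sum to at most $4\tau$.
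Hence the sum of a constant number of independent copies has density at least
$1/2$ everywhere on the torus. Divide the density of this sum by its
periodization. The result is even and uniform modulo $\Lambda'$, and
$\E[\cosh(a\cdot X)-1]$ has at most doubled for every $a$. Thus $\Lambda'$ is
$\tau_0$-smooth for a constant $\tau_0\ge\sqrt{2\tau}$.\qed

\subsection{Proof of Lemma \ref{lem:integer}}

Let $b=p^{-2}$, and let $J$ be the least integer with $b^{J-1}\ge4n^3$. Then
$\log b=\Theta(L)$ and $J=O(h/L)$. Let $r=2^\rho$ be the power of two in
$[4h,8h)$.

\subsubsection*{Step 1: Choosing the scales}

Consider weight vectors $\nu^j\in[b^{-j},b^{-1}]^n$ for $1\le j\le J$. They
will be the probabilities with which we sample absorbing sets. For each
\emph{level} $j=2,\dots,J$, put
\[
\mu^j=b^{-1}\nu^{j-1}+\nu^j+b\sum_{j'>j}\nu^{j'}.
\]
For each permutation $\pi$, lay out the elements on $[0,\infty)$ in the order
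$\pi$, giving $i$ a segment of length $\mu^j_i\le J$. Given $v\in\R^n$, spread
$v_i$ uniformly over the segment of $i$, and let $P^j_\pi(I;v)$ be the total
amount in the interval $I$. Define
\[
Q_j(v)=|v|^2+\frac1{\ell\rho}\sum_\pi\sum_I P^j_\pi(I;v)^2
+\frac1\ell\sum_\pi\ \sum_{1\le a\le10nb^{-j}/\ell}P^j_\pi([0,a\ell);v)^2.
\]
In the middle sum, $I$ runs over the intervals
$[a\ell2^{-s},(a+1)\ell2^{-s})$ with integers $a\ge0$ and $1\le s\le\rho$. The
form $Q_j$ depends continuously on the weights. We claim that for every $T$,
\begin{equation}\label{eq:det}
\log\det(Q_j)_T\le2|T|+10nb^{-j}.
\end{equation}

The function $M\mapsto\log\det(I+M)$ is subadditive on positive semidefinite
matrices. The middle sum has trace at most $|T|$ on $\R^T$. For one
permutation, the matrix of the functionals in the last sum is $AM$, where the
rows $M_a$ correspond to the intervals $[(a-1)\ell,a\ell)$ and $A$ is the lower
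triangular matrix of ones. Since $\det A=1$, Hadamard's inequality gives
\[
\det(I+AMM^TA^T/\ell)=\det(A^{-1}A^{-T}+MM^T/\ell)\le\prod_a(2+|M_a|^2/\ell).
\]
As $\sum_a|M_a|^2\le|T|$, the logarithm of this product is at most
$(10nb^{-j}+|T|)/\ell$. Summing over the permutations proves~\eqref{eq:det}.

Let $\tau_j(i,T)$ be the infimum of the $\tau$ for which $T$ $\tau$-absorbs $i$
with respect to $Q_j$. If $Q'\preceq a^2Q$, then $\tau$-absorption for $Q$
implies $a\tau$-absorption for $Q'$. So $\tau_j(i,T)$ is continuous in the
weights. Let $T_j$ contain each $i$ independently with probability $\nu^j_i$,
and define the continuous functions
\[
\varphi^j_i=\E\min\{1,(\tau_j(i,T_j\setminus\{i\})-\tau_0)_+\}.
\]
Lemma~\ref{lem:absorb} and~\eqref{eq:det} give
\begin{equation}\label{eq:average}
\sum_i\nu^j_i\varphi^j_i\le\big(2\nu^j([n])+10nb^{-j}\big)/100.
\end{equation}

Consider the map that, for all $i$ and all $j\ge2$, replaces $\nu^j_i$ by the
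point of $[b^{-j},b^{-1}]$ nearest to $\nu^j_i+\varphi^j_i-1/2$. By Brouwer's
theorem it has a fixed point, and from now on we use these weights. If
$\nu^j_i>b^{-j}$, then $\varphi^j_i\ge1/2$. Thus
$\nu^j([n])\le nb^{-j}+2\sum_i\nu^j_i\varphi^j_i$, and~\eqref{eq:average}
yields
\begin{equation}\label{eq:mass}
\nu^j([n])\le2nb^{-j},\qquad\mu^j([n])\le8nb^{-j}.
\end{equation}
Let $V_j=\{i:\nu^j_i=b^{-1}\}$. Then $V_1=[n]$ and $V_J=\emptyset$. If
$i\notin V_j$, then $\varphi^j_i\le1/2$, so $T_j$ $(\tau_0+1)$-absorbs $i$ with
probability at least $1/2$.

\subsubsection*{Step 2: Sampling the absorbing sets}

Let $S_1=\emptyset$. For $j\ge2$, let $S_j$ be distributed as the union of $r$
independent copies of $T_j$. Since $Jr/b\le p$, we can couple these sets,
element by element, so that they are disjoint subsets of $S$. We will not need
independence between different $S_j$.

A \emph{cell} of level $j$ in $\pi$ consists of the elements whose segments
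start in one interval $[a\ell/r,(a+1)\ell/r)$. Such a cell $\Gamma$ has
$\mu^j(\Gamma)\le\ell/r+J\le2\ell/r$. By Chernoff and union bounds, with
probability at least $0.9$ all of the following hold:
\begin{itemize}
\item $S_j$ $(\tau_0+1)$-absorbs every $i\notin V_j$, for every level $j$;
\item $S_J=\emptyset$;
\item $|\Gamma\cap S_{j'}|\le2r\nu^{j'}(\Gamma)+Ch$ for every cell $\Gamma$ and
every $j'$.
\end{itemize}
Fix such an outcome. Since $|\Gamma\cap V_{j'}|\le b\nu^{j'}(\Gamma)$, the
definition of $\mu^j$ shows that every cell of level $j$ satisfies
\begin{equation}\label{eq:cell}
|\Gamma\cap(V_{j-1}\cup S_{j-1})|\le Cb^2\ell,\qquad
|\Gamma\cap S_j|\le C\ell,\qquad
\sum_{j'>j}|\Gamma\cap(V_{j'}\cup S_{j'})|\le C\ell.
\end{equation}
By (S1), a single $(\tau_0+1)$-smooth lattice $\Lambda_j\subseteq\Z^{S_j}$
serves for all $i\notin V_j$. So there are $w^j_i\in\Z^{S_j}$ and
$u^j_i\in\spn\Lambda_j$ such that $y^j_i=e_i+w^j_i+u^j_i$ has
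$Q_j(y^j_i)\le C$.

\subsubsection*{Step 3: Coloring from coarse to fine}

Given $X$, put $X_2=X$. For $j=2,\dots,J$, define $Y_j$ and $X_{j+1}$ by
\[
Y_j=X_j\setminus(V_j\cup S_j),\qquad
\one_{X_{j+1}}\equiv\one_{X_j}+\sum_{i\in Y_j}(e_i+w^j_i)\pmod2.
\]
Then $X_{j+1}\subseteq V_j\cup S_j$, and in particular $X_{J+1}=\emptyset$. We
will take $\xi=\sum_j\xi^j$, where
\[
\xi^j=\sum_{i\in Y_j}x^j_i(e_i+w^j_i)+2\lambda^j,\qquad
x^j_i\in\{-1,+1\},\quad\lambda^j\in\Lambda_j.
\]
For every choice of the signs and the lattice vectors, we have
$\xi\equiv\one_X\pmod2$, and $|\xi_i|\le1$ for $i\notin S$. We are therefore
free to make these choices in the order $j=J,J-1,\dots,2$. Note that $\xi^j$ is
supported on $Y_j\cup S_j$ and equals $x^j$ on $Y_j$.

In each cell $\Gamma$ of level $j$, cut $\Gamma\cap Y_j$ into consecutive
\emph{groups} of $\ell$ elements, of which the last may be smaller.
By~\eqref{eq:cell} there are at most $Cb^2$ groups. The dyadic runs of groups
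are called \emph{blocks}. An element lies in $O(L)$ blocks of each permutation.
Let $Z_j(\pi,i)$ be the sum of $x^j$ over the groups in the cell of $i$ that
end no later than $i$. It is a sum of $O(L)$ block sums. Define $E_j$ by
\[
\xi^j(\text{the prefix of $\pi$ ending at }i)=Z_j(\pi,i)+E_j(\pi,i).
\]
Then $E_j(\pi,i)$ is $P^j_\pi([0,a\ell/r);\xi^j)$, where $a\ell/r$ is the start
of the cell's interval, plus $O(\ell)$ fixed coordinates of $\xi^j$ with
coefficients in $[0,1]$. By~\eqref{eq:mass}, $[0,a\ell/r)$ is a disjoint union
of at most one interval from the last sum in $Q_j$ and at most $\rho$ from the
middle sum. By Cauchy--Schwarz,
\begin{equation}\label{eq:E}
E_j(\pi,i)=\theta\cdot\xi^j\quad\text{for a fixed $\theta$ with }
\theta^TQ_j^{-1}\theta\le C\ell\rho^2.
\end{equation}

Write $Z_{\ge j}=\sum_{j'\ge j}Z_{j'}$, and similarly $E_{\ge j}$ and
$\xi^{\ge j}$. Let $\Delta=C_1\sqrt\ell L^{3/2}$, with $C_1$ large. A cell of
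level $j$ in $\pi$ is \emph{dangerous} if it contains an element $i$ with
$|Z_{\ge j+2}(\pi,i)|\ge4\Delta$. This is known when we reach level $j$. If
every element lies in at most $\ell/h$ dangerous cells of level $j$, we
\emph{protect} all these cells. Otherwise we protect none. Let
$\omega_D=\sqrt h$ for the blocks $D$ in protected cells, and $\omega_D=1$ for
the others. The vectors
\[
\Big(Q_j^{1/2}y^j_i,\ \big(\omega_D\one_D(i)/\sqrt{\ell L}\,\big)_D\Big),
\qquad i\in Y_j,
\]
have length at most $C$. Choose $x^j$ by applying Lemma~\ref{lem:komlos} to
them. Then choose $\lambda^j$ by applying (S2) to $\frac12\sum_ix^j_iu^j_i$.
Conditionally on the higher levels, we obtain the following, with constants
that do not depend on $C_1$.
\begin{itemize}
\item[(a)] $\xi^j=\sum_ix^j_iy^j_i+(2\lambda^j-\sum_ix^j_iu^j_i)$ is
$C$-subgaussian for $Q_j$.
\item[(b)] For each $i$, the vector $(Z_j(\pi,i))_\pi\in\R^\ell$ is
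$C\sqrt\ell L$-subgaussian. Indeed, different permutations use different block
coordinates, and each uses $O(L)$ of them.
\item[(c)] Always $|Z_j(\pi,i)|\le C\sqrt\ell L^{3/2}$. In a protected cell,
$|Z_j(\pi,i)|\le C\sqrt\ell L^{3/2}/\sqrt h$.
\end{itemize}

\subsubsection*{Step 4: Bounding the prefix sums}

We claim that with positive probability the following hold for all $j$, $\pi$
and $i$.
\begin{itemize}
\item[(i)] $|\xi^j_i|\le C\sqrt h$.
\item[(ii)] $|E_{\ge j}(\pi,i)|\le\Delta$.
\item[(iii)] $|\xi^{\ge j+2}(A)|\le\Delta$ for every interval $A$ inside a cell
of level $j$.
\item[(iv)] At most $\ell/h$ permutations $\pi'$ have
$|Z_{\ge j}(\pi',i)|\ge\Delta$.
\end{itemize}
There are $n^{O(1)}$ events to consider. Statement (i) follows from (a), as
$Q_j\succeq I$. By (a) and~\eqref{eq:E}, the sum in (ii) is subgaussian with
squared parameter $CJ\ell\rho^2$, and $hJ\rho^2=O(L^3)$. The vector $\xi^{j'}$
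is supported on $V_{j'-1}\cup S_{j'-1}\cup S_{j'}$, so by (a)
and~\eqref{eq:cell} the sum in (iii) has squared parameter $C\ell$.

For (iv), let $t=\lceil\ell/h\rceil\ge h^2$. By (b), the vector
$(Z_{\ge j}(\pi',i))_{\pi'}$ has squared parameter $CJ\ell L^2\le C\ell hL$.
Take a union bound over the choices of $t$ permutations and $t$ signs. Since
$L^2\ge h\log h$ and $C_1$ is large, the probability of failure is at most
\[
(2eh)^t\exp\big(-t\Delta^2/(C\ell hL)\big)\le e^{-t}.
\]
This proves the claim. Fix an outcome satisfying (i)--(iv).

By (ii) and (iii), $Z_{\ge j+2}$ varies by at most $3\Delta$ within a cell of
level $j$. So $|Z_{\ge j+2}|\ge\Delta$ throughout every dangerous cell. By
(iv), all dangerous cells are protected.

Now fix $\pi$ and $i$. Let $j$ be the lowest level at which the cell of $i$ is
not dangerous; level $J$ has no dangerous cells. Then
$|Z_{\ge j+2}(\pi,i)|<4\Delta$, and the cells of $i$ below level $j$ are
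protected. By (c), and since $J=O(\sqrt h)$,
\[
|Z_{\ge2}(\pi,i)|\le4\Delta+C\sqrt\ell L^{3/2}\big(2+J/\sqrt h\big)\le C\Delta.
\]
Together with (ii), this gives $\|\xi\|\le C\Delta$. Finally, an element lies
in at most one $S_j$, and hence in at most two $Y_j$. So (i) gives
$|\xi_i|\le2+C\sqrt h\le L$.\qed

\subsection{Proof of Lemma \ref{lem:flip}}

Let $\sigma=\sqrt{\ell/L}$, so that $\sigma\ge h$. We say that a set $H$
\emph{serves} a set $W$ if for every $W'\subseteq W$ there is $F\subseteq H$
with
\[
\|\one_{W'}+\eps_F\|\le C_2\sigma.
\]
This depends only on the signs on $H$. It remains true when $H$ grows or $W$
shrinks, and the empty set is always served. Our plan is to cover each element
of $S$ exactly $L$ times by $O(h)$ sets that are served by disjoint parts of
$R$. We begin by showing that a random set serves many sets.

\begin{lemma}\label{lem:serve}
There are constants $C_2,C_3$ such that the following holds with $M=2^{C_3L}$.
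Let $V\subseteq[n]$ carry positive weights $\gamma_i$ with total $\mu\ge C_3$.
Let $H$ contain each $i\in V$ independently with probability at least
$4M\gamma_i$, and let the signs on $V$ be uniform and independent. Then with
probability at least $1/2$,
\[
\Xi(H):=\sum_{W\subseteq V\ \text{\rm served by }H}\ \prod_{i\in W}30\gamma_i
\ \ge\ e^{\mu/5}.
\]
\end{lemma}

\Proof
By monotonicity we may take $H=G\cup H_0$, where each $i$ independently lies in
$G$ with probability $2\gamma_i$, in $H_0$ with probability $M\gamma_i$, and
otherwise in neither. The last case has probability at least $1/2$. Let $I$ be
a uniformly random subset of $G$. It contains each $i$ independently with
probability $\gamma_i$.

\medskip
\noindent\emph{Recording a signed set.}
For each permutation, lay out $V$ on $[0,\mu)$ in segments of lengths
$\gamma_i$. Let $N$ be the power of two in $(\sigma^2/2,\sigma^2]$. For a
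vector in $\{0,\pm1\}^V$ and an interval $D$, let $X_D$ be the sum over the
elements that start in $D$. The \emph{record} of the vector lists, for every
permutation,
\begin{itemize}
\item the nearest integer to $X_{[0,aN)}/\sigma$, for $1\le a\le\mu/N$;
\item the nearest integer to $2^{t/8}X_D/\sigma$, for each dyadic interval
$D\subseteq[0,\mu)$ of length $N2^{-t}\ge1$, where $t\ge1$.
\end{itemize}
Call the vector \emph{tame} if its support has at most $2\mu$ elements, of
which at most $10h$ start in any interval $[a,a+1)$, $a\in\Z$, of any
permutation. The difference of two tame vectors with the same record has norm
at most $\sigma\sum_{t\ge0}2^{-t/8}+20h\le C_2\sigma$.

For the random vector $\eps_I$ we have $\E X_D^8\le C|D|^4$ whenever $|D|\ge1$.
So an entry of the second kind has mean absolute value at most $C2^{-3t}$.
Differences of consecutive entries of the first kind have mean absolute value
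at most $C$. An integer variable with mean absolute value $a$ has entropy at
most $C\sqrt a$. The entropy of the record is therefore at most
\[
C\ell\sum_{t\ge0}\frac{2^t\mu}N\,2^{-3t/2}\le CL\mu.
\]
Apply Markov's inequality to the negative logarithm of the probability of the
record, and Chernoff's bound to tameness. We find that with probability at
least $0.99$, $\eps_I$ is tame and its record belongs to a fixed list of at
most $e^{CL\mu}$ records.

\medskip
\noindent\emph{Cancelling most of $I$.}
Condition on the vector $v=\eps_I-\eps_{H_0}$. Each element of its support then
belongs to $I$ independently with probability $1/(M+1)$. For each record on the
list, fix a subset $B$ of the support such that $v_B$ is tame and has this
record, if such a subset exists. The probability that one of these subsets has
$|B\cap I|>\mu/100$ is at most $e^{CL\mu}\,4^\mu M^{-\mu/100}\le0.01$, provided
that $C_3$ is large. Now
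\[
\eps_I-v_B=\eps_{I\setminus B}+\eps_{B\cap H_0}.
\]
So with probability at least $0.98$ there are $I'\subseteq I$ and
$F\subseteq H_0$ with
\begin{equation}\label{eq:cancel}
|I\setminus I'|\le\mu/100,\qquad\|\eps_{I'}+\eps_F\|\le C_2\sigma.
\end{equation}

\medskip
\noindent\emph{Shattering.}
Let $G^+=\{i\in G:\eps_i=1\}$. With probability at least $0.9$ over
$(G,H_0,\eps)$, we have $|G^+|\ge0.9\mu$, and at least half of the subsets $I$
of $G$ admit~\eqref{eq:cancel}. In that case, the Hamming balls of radius
$|G^+|/90$ around the sets $I'\cap G^+$ cover at least half of the subsets of
$G^+$. So there are at least $2^{0.9|G^+|}$ distinct sets $I'\cap G^+$. By the
Sauer--Shelah lemma, they shatter a set $W\subseteq G^+$ with
$|W|\ge|G^+|/4\ge\mu/5$. By~\eqref{eq:cancel}, $(G\setminus W)\cup H_0$ serves
$W$.

\medskip
\noindent\emph{Counting.}
Fix $\eps$. We bound the probability that such a $W$ exists and yet
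$\Xi(G\cup H_0)<e^{\mu/5}$. Put $G_0=G\setminus W$, so that
$\Xi(G_0\cup H_0)<e^{\mu/5}$ as well. The outcome $(G,H_0)$ is at most
$\prod_{i\in W}4\gamma_i$ times as likely as the outcome $(G_0,H_0)$, and
\[
\prod_{i\in W}4\gamma_i\le e^{-2\mu/5}\prod_{i\in W}30\gamma_i.
\]
Sum first over the sets $W$ served by $G_0\cup H_0$, and then over $(G_0,H_0)$.
The probability in question is at most $e^{-\mu/5}$, and the lemma
follows.\qed

Next we turn this count into a rule for building a served set one element at a
time.

\begin{lemma}\label{lem:container}
Suppose that the conclusion of Lemma~\ref{lem:serve} holds for $H$. Then there
are a \emph{container} $U\subseteq V$ with $\gamma(U)\ge\mu/300$ and a rule as
follows. Distinct elements of $U$ are presented one at a time, and the rule
declares each one admissible or inadmissible. We may accept an admissible
element, reject an inadmissible one, or skip either. At all times, the set $W$
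of accepted elements is served by $H$, and the set $B$ of rejected elements has
$\gamma(B)\le C|W|$.
\end{lemma}

\Proof
Let $z_i=30\gamma_i\le1$ and $\kappa=1/300$. Let $\Xi_U$ be the part of the sum
$\Xi(H)$ that comes from subsets of $U$. Choose $U$ to maximize
$\log\Xi_U-\kappa z(U)$. Comparison with $V$ gives
$z(U)\ge\log\Xi_U\ge\mu/10$, as required.

For disjoint $W,B\subseteq U$, let $\Phi(W,B)$ be the sum of
$\prod_{i\in A}z_i$ over the sets $A\subseteq U\setminus(W\cup B)$ such that
$W\cup A$ is served. For a new element $i$,
\[
\Phi(W,B)=\Phi(W,B+i)+z_i\Phi(W+i,B),\qquad\Phi(W+i,B)\le\Phi(W,B+i).
\]
Declare $i$ admissible if $\Phi(W+i,B)\ge\frac\kappa2\Phi(W,B+i)$. Accepting an
admissible element multiplies $\Phi$ by at least $\kappa/4$. Rejecting an
inadmissible one multiplies it by at least $e^{-\kappa z_i/2}$. Hence
\[
(\kappa/4)^{|W|}e^{-\kappa z(B)/2}\,\Xi_U\le\Phi(W,B)\le\Xi_{U\setminus B}
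\le e^{-\kappa z(B)}\,\Xi_U,
\]
where the last inequality uses the choice of $U$. This gives $z(B)\le C|W|$. It
also gives $\Phi(W,B)>0$, so $W$ is served.\qed

We now prove Lemma~\ref{lem:flip}. Let $C_4$ be a large integer constant, and
put $T=C_4L\lceil h/L\rceil=O(h)$. Assign each element of $R$ independently and
uniformly to one of $2T$ parts. We show that with probability at least $0.95$,
the first $T$ parts suffice for all $g$ with $0\le g_i\le L$. By symmetry, with
$-\eps$ in place of $\eps$, the other $T$ parts then handle the negative
entries.

Let $\gamma=q/(8TM)$. We reveal the random sets gradually, and maintain a
\emph{pool}, which is initially $[n]$. All that is known about an element of
the pool is that it lies in none of the parts revealed so far. Conditionally on
the past, the elements of the pool are therefore independent and have uniform
signs. Each lies in the next part with probability at least $4M\gamma$, and in
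$S$ with probability at most $2p$. We run $\lceil h/L\rceil$ phases. Consider a
phase that starts with a pool of size $m$. It has two stages.

\subsubsection*{Stage 1: Building containers}

Let $c_i$ be the number of containers of this phase that contain $i$. An
element of the pool is \emph{active} if $c_i<L$, and then it has weight
$\gamma_i=\gamma2^{-c_i}$. Repeat the following $C_4L$ times, stopping early if
the total active weight $\mu$ falls below $C_3$. Reveal the next part and its
signs. Let $V$ be the active set and $H$ its intersection with this part. If
the conclusion of Lemma~\ref{lem:serve} holds, form a container by
Lemma~\ref{lem:container}. In either case, remove the part from the pool.

The total $\mu$ never increases. In each round, with probability at least
$1/2$, it is multiplied by at most $1-1/600$. For large $C_4$, its expected
final value is thus at most $2^{-3L}\gamma m+C_3$. The expected number of
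elements that remain active is at most $2^{-2L}m+C2^L/\gamma$. These elements
stay in the pool.

\subsubsection*{Stage 2: Revealing $S$}

Every other element of the pool lies in exactly $L$ containers of this phase.
We go through these elements in order. If $i$ is inadmissible for one of its
containers, we reject it there, skip it in the others, and leave it in the
pool. In this case we do not look at whether $i\in S$. Otherwise we remove $i$
from the pool and reveal whether $i\in S$. If so, we accept it in all $L$
containers; if not, we skip it.

The expected number of accepted elements is at most $2pm$. Every weight is at
least $\gamma2^{-L}$, and $p/\gamma\le8TM2^{-KL}$. By
Lemma~\ref{lem:container}, the expected number of rejected elements is at most
\[
C_4L\cdot C2^L\gamma^{-1}\cdot2pm\le2^{-2L}m,
\]
provided that $K$ is large.

\subsubsection*{Conclusion}

After the phase, the pool has expected size at most $2^{-L}m+C2^L/\gamma$.
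After all the phases, it has expected size at most $C2^L/\gamma$. The
probability that it still meets $S$ is therefore at most
$Cp2^L/\gamma\le0.05$.

Suppose that it does not meet $S$. Then we have at most $T$ accepted sets
$W_a$, served by distinct parts of $R$, and every element of $S$ lies in $L$ of
them. Given $g\in\Z^S$ with $0\le g_i\le L$, choose $W'_a\subseteq W_a$ with
$\sum_a\one_{W'_a}=g$. For each $a$, choose $F_a$ in the corresponding part
with $\|\one_{W'_a}+\eps_{F_a}\|\le C_2\sigma$. The union $F$ of the $F_a$
satisfies $\|g+\eps_F\|\le C_2T\sigma\le Ch\sqrt{\ell/L}$.\qed

\section{Discussion}

We have not shown that either theorem is optimal. For three permutations, we do
not know whether $1/4$ is the right constant.

For many permutations, we expect that the exponent $3/4$ can be lowered to
$1/2$, which would agree with the known upper bound $O(\sqrt{\ell\log n})$ on
the root mean square discrepancy (see~\cite{Fra}). Our proof stops at $3/4$
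because of a tradeoff in $L$. Coloring within a level costs
$\sqrt\ell L^{3/2}$. The lattice rounding and the changes of color in
Lemma~\ref{lem:flip} cost about $\sqrt{\ell/L}\,\log n$, since we do not protect
dangerous prefixes against them. Protecting against these errors as well would
allow a much smaller $L$.

Finally, the proof of Theorem~\ref{thm:upper} is not constructive. We do not
know whether such a coloring can be found in polynomial time.

{\small
\begin{thebibliography}{ALWZ21}

\bibitem[ALWZ21]{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
{\em Ann. of Math.}, 194(3):795--815, 2021.

\bibitem[BJ25]{BJ}
N.~Bansal and H.~Jiang.
Decoupling via affine spectral-independence: Beck--Fiala and Koml\'os bounds
beyond Banaszczyk. Preprint, 2025. See also the exposition arXiv:2608.28452.

\bibitem[BN26]{BN}
N.~Bansal and A.~Nikolov.
Discrepancy theory: An algorithmic and geometric perspective.
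arXiv:2608.00140, 2026.

\bibitem[Boh90]{Boh}
G.~Bohus.
On the discrepancy of 3 permutations.
{\em Random Struct. Algorithms}, 1(2):215--220, 1990.

\bibitem[DGLN19]{DGLN}
D.~Dadush, S.~Garg, S.~Lovett, and A.~Nikolov.
Towards a constructive version of Banaszczyk's vector balancing theorem.
{\em Theory of Computing}, 15, 2019.

\bibitem[Erc26]{Erc}
E.~Ercan.
Vector balancing in convex order.
arXiv:2609.38228, 2026.

\bibitem[Fra18]{Fra}
C.~Franks.
A simplified disproof of Beck's three permutations conjecture and an
application to root-mean-squared discrepancy.
arXiv:1811.01102, 2018.

\bibitem[GFL26]{GFL}
S.~Guo, E.~X. Fang, and J.~Lu.
Vector balancing via directional total variation.
arXiv:2609.11189, 2026.

\bibitem[Kun23]{Kun}
D.~Kunisky.
The discrepancy of unsatisfiable matrices and a lower bound for the Koml\'os
conjecture constant.
{\em SIAM J. Discrete Math.}, 37(2), 2023.

\bibitem[KW82]{KW}
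D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
{\em Discrete Math.}, 41:167--172, 1982.

\bibitem[LRR26]{LRR}
B.~Letwin, V.~Reis, and T.~Rothvoss.
Strongly log-concave measures and lattices.
arXiv:2610.29238, 2026.

\bibitem[NN11]{NN}
A.~Newman and A.~Nikolov.
A counterexample to Beck's conjecture on the discrepancy of three permutations.
arXiv:1104.2922, 2011.

\bibitem[NNN12]{NNN}
A.~Newman, O.~Neiman, and A.~Nikolov.
Beck's three permutations conjecture: A counterexample and some consequences.
In {\em FOCS}, 2012.

\bibitem[PP24]{PP}
J.~Park and H.~T. Pham.
A proof of the Kahn--Kalai conjecture.
{\em J. Amer. Math. Soc.}, 37:235--243, 2024.

\bibitem[RS17]{RS}
O.~Regev and N.~Stephens-Davidowitz.
An inequality for Gaussians on lattices.
{\em SIAM J. Discrete Math.}, 31(2), 2017. arXiv:1502.04796.

\bibitem[Spe87]{Spe}
J.~Spencer.
{\em Ten Lectures on the Probabilistic Method}.
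SIAM, 1987.

\bibitem[SST01]{SST}
J.~H. Spencer, A.~Srinivasan, and P.~Tetali.
The discrepancy of permutation families.
Manuscript, 2001.

\end{thebibliography}}

\end{document}
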